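\documentclass[a4paper,10pt]{llncs}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\rephrase}[3]{\noindent\textbf{#1 #2}.~\emph{#3}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{On the Bounded Geometric Thickness\\ of the Union of Two Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{geometric thickness} of a graph is the least $k$ such that the edges of some straight-line drawing of it can be colored with $k$ colors, with no crossing between edges of the same color. It is $1$ for forests and unbounded for unions of three forests. For unions of two forests, that is, for graphs of arboricity two, the best known bound has been $O(\log n)$, and a constant was known only for subclasses such as the $2$-degenerate graphs. We settle this remaining case by proving that every graph of arboricity two has a straight-line drawing that splits into $90$ plane star forests. In particular, Laman graphs have bounded geometric thickness, and any two trees on the same vertices can be drawn simultaneously so that each consists of a constant number of plane parts. Finally, with a larger constant, we extend the result to all graphs of maximum average degree at most $4$.
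\end{abstract}

\section{Introduction}

By F\'ary's theorem~\cite{fary}, a planar graph can be drawn without crossings even if its edges have to be straight. A graph that is not planar can still be displayed without crossings on several superimposed layers, and it is natural to ask how many layers straight edges cost.

This is measured by the \emph{geometric thickness}, introduced by Kainen~\cite{kainen} and studied by Dillencourt \emph{et al.}~\cite{deh}. Given a graph, the goal is to place its vertices in the plane and to color its edges, drawn as segments, with as few colors as possible so that edges of the same color do not cross. If the color classes are given in advance, one obtains the \emph{geometric simultaneous embedding} problem of Brass \emph{et al.}~\cite{brass}.

Simultaneous embeddings exist for two paths and for two caterpillars~\cite{brass}, but trees already cause trouble. Geyer \emph{et al.}~\cite{gkv} found two trees without such an embedding, and Angelini \emph{et al.}~\cite{agkn} found a tree and a path, with no common edge, without one. Di Giacomo \emph{et al.}~\cite{ddlmw} showed that a tree and a path can be drawn simultaneously if one only forbids three pairwise crossing edges in the same graph.

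When the color classes can be chosen, bounds are known for several families. Graphs of maximum degree $4$ have geometric thickness at most $2$~\cite{dek}, and graphs of treewidth $k$ have geometric thickness at most $\lceil k/2\rceil$~\cite{dw}. On the negative side, Eppstein~\cite{eppstein} proved that unions of three star forests have unbounded geometric thickness, and Bar\'at \emph{et al.}~\cite{bmw} proved the same for graphs of maximum degree $9$.

Hence one forest needs one layer, while three forests may need any number of layers. The case of two forests has remained open. Duncan~\cite{duncan} proved that $O(\log n)$ layers suffice for $n$ vertices, and to our knowledge this is the best bound to date. The closest result to ours is due to Jain \emph{et al.}~\cite{jrrs}. Answering questions of Eppstein, they showed that $2$-degenerate graphs, which are special unions of two forests, have geometric thickness at most $4$ and sometimes at least $3$. Their drawing is built along an acyclic orientation in which every vertex has at most two predecessors. Such an orientation does not exist when the minimum degree is $3$ or more, as happens for many unions of two trees and for many Laman graphs.

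In this paper we prove that a constant number of layers suffices for any two forests. Namely, every union of two forests has geometric thickness at most $90$, and one of the two forests may even contain a cycle in each component. We then show that geometric thickness is bounded for all graphs in which every subgraph has at most twice as many edges as vertices. We have preferred a uniform argument to small constants, and for $2$-degenerate graphs the bound of~\cite{jrrs} remains much better.

Our construction bears some resemblance to the counterexample of~\cite{agkn}. There, one graph confines the vertices to certain regions, so that drawing the other one becomes a problem of level planarity, and the instance is designed to force a leveling that cannot be drawn. Here the leveling is one that can be drawn. We discard the given partition into two forests and split the edges anew. One part confines each vertex to a thin region along a line. The other part is a breadth-first forest, and the positions along the lines realize its own leveling, for which it has no crossings. We borrow three ideas. The breadth-first order is the one in the queue layout of trees by Heath and Rosenberg~\cite{hr}. Spending the two coordinates of a vertex on its two incoming edges, with nearly parallel edges in each layer, is done in~\cite{jrrs}. Coordinates on widely separated scales are in the spirit of the stretched grid of Bukh \emph{et al.}~\cite{bmn}.

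Section~\ref{se:preliminaries} fixes the terminology and the orientations we work with. Section~\ref{se:construction} describes the drawing. Section~\ref{se:overview} states the lemmata and derives the main theorem from them, and Sect.~\ref{se:proofs} proves the lemmata. Section~\ref{se:mad} deals with graphs of maximum average degree at most $4$, and Sect.~\ref{se:conclusions} closes with open problems.

\section{Preliminaries}\label{se:preliminaries}

All graphs are finite and simple. A graph has \emph{arboricity} at most two if it is the union of two forests. A \emph{pseudoforest} is a graph with at most one cycle in each component, and a \emph{star forest} is a graph whose components are stars.

A \emph{straight-line drawing} maps the vertices to distinct points and each edge to the segment between its ends, so that no edge contains another vertex. A set of edges is \emph{plane} if its segments meet only at common ends. Two disjoint closed segments remain disjoint when their ends are moved slightly. Hence, by moving the vertices to distinct points with no three on a line, we get the following.

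\begin{property}\label{prop:perturb}
Suppose that the vertices of an edge-colored graph are mapped to points so that any two edges with the same color and no common vertex are mapped to disjoint segments. Then the graph has a straight-line drawing in which every color class is plane.
\end{property}

In an oriented graph we write $uv$ for the arc with \emph{tail} $u$ and \emph{head} $v$, and we call $u$ a \emph{parent} of $v$. An orientation is \emph{binary} if every vertex has either two parents or none. A \emph{source component} is a strongly connected component that no arc enters. We fix one vertex in each source component and call it a \emph{root}. Every vertex can be reached from a root by a directed path, and no root can be reached from another root. In a binary orientation, every vertex that is not a root has two parents.

\begin{lemma}\label{lem:orientation}
The union of a forest and a pseudoforest is a subgraph of a graph that has a binary orientation in which no root has a parent.
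\end{lemma}

\begin{proof}
We may assume that the forest $F_1$ and the pseudoforest $F_2$ are spanning and edge-disjoint. Orient each tree of $F_1$ and of $F_2$ away from one of its vertices. In each other component of $F_2$, orient the cycle cyclically and the remaining edges away from the cycle. For $j=1,2$, add a new vertex $r_j$ with an arc to every old vertex that has no parent in $F_j$. Now every old vertex has two distinct parents and can be reached from $r_1$. Hence the roots are $r_1$ and $r_2$.
\end{proof}

We identify the plane with $\mathbb C$. Our drawing depends on a parameter $\eps\in(0,1)$. The graph is fixed, and the symbols $O(\cdot)$ and $o(\cdot)$ refer to $\eps\to0$. We write $f\ll g$ for $f=o(g)$, and we call \emph{constant} whatever does not depend on $\eps$.

\section{The Construction}\label{se:construction}

Let $G$ be a graph on $n$ vertices with a binary orientation. We first order the vertices, then assign them to a few points called sites, and finally move each vertex slightly away from its site.

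\subsection{Levels}

We partition the vertices into \emph{levels} $L_0,\dots,L_D$ by breadth-first search from one root at a time. The first root forms $L_0$. Given $L_0,\dots,L_{d-1}$, let $L_d$ consist of the vertices that have a parent in $L_{d-1}$ and do not yet belong to a level. If there is no such vertex, $L_d$ consists of the next root alone. The \emph{block} of a root is the union of its level and of the following levels, up to and excluding the level of the next root. We denote by $d(v)$ the index of the level of $v$.

We define a linear order $\prec$ in which $L_0,\dots,L_D$ appear one after the other. A level $L_d$ that does not consist of a root is sorted according to the $\prec$-earliest parents of its vertices in $L_{d-1}$, with ties broken arbitrarily.

Let $v$ be a non-root vertex. We denote its parents by $p(v)$ and $q(v)$, where $p(v)\prec q(v)$, and call the arcs from them the \emph{first arc} and the \emph{second arc} of $v$. Vertex $v$ has a parent in level $d(v)-1$ and none in an earlier level. This gives the following.

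\begin{property}\label{prop:bfs}
Let $v$ and $v'$ be non-root vertices. Then $d(p(v))=d(v)-1$ and $d(q(v))\geq d(v)-1$. Moreover, $p(v)\prec p(v')$ implies $v\prec v'$.
\end{property}

Note that $q(v)$ may lie in an arbitrarily late level.

\subsection{Sites}

We assign to every vertex $v$ a point $\sigma(v)$, its \emph{site}, and a line $A(v)$ through $\sigma(v)$, its \emph{axis}. The assignment is \emph{admissible} if every non-root vertex $v$ satisfies the following conditions:
\begin{description}
\item[(S1)] $\sigma(q(v))\in A(v)$;
\item[(S2)] $\sigma(v)\notin A(u)$ for both parents $u$ of $v$;
\item[(S3)] either $\sigma(p(v))=\sigma(q(v))$ or $\sigma(p(v))\notin A(v)$.
\end{description}
By (S2), the site of $v$ differs from the sites of its parents. So, by (S1), $A(v)$ is the line through $\sigma(q(v))$ and $\sigma(v)$. In the rest of this section we fix an admissible assignment.

{\bf Channels:}
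The \emph{channel} of an arc $uv$ is the ordered pair $(\sigma(u),\sigma(v))$. The \emph{frame} of a channel $(P,C)$ is the coordinate system in which a point $w$ has the coordinates $(x,y)$ given by $x+\mathrm iy=(w-P)/(C-P)$. In this frame $P=(0,0)$ and $C=(1,0)$.

{\bf Kinds:}
The arcs whose head is not a root are divided into five \emph{kinds}. The first arc of $v$ is \emph{aligned} if $\sigma(p(v))=\sigma(q(v))$, and \emph{transversal} otherwise. The second arc of $v$ is \emph{descending} if $d(q(v))=d(v)-1$, \emph{horizontal} if $d(q(v))=d(v)$, and \emph{ascending} if $d(q(v))>d(v)$.

\subsection{Coordinates}

{\bf Directions:}
Every vertex $v$ receives a constant vector $a_v\neq0$ parallel to $A(v)$. For a root it is arbitrary. For any other vertex it is
\[
a_v=s_v\,\bigl(\sigma(v)-\sigma(q(v))\bigr),\qquad s_v\in\{-1,1\}.
\]
For an arc $uv$ whose head is not a root, put
\[
\mu(uv)=\Imag\frac{a_u}{\sigma(v)-\sigma(u)} .
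\]
By (S2), $\mu(uv)\neq0$. The signs $s_v$ are chosen in the order $\prec$. Let $u=p(v)$, so that $a_u$ is already known. If $uv$ is aligned, we set $s_v=1$. If $uv$ is transversal, then $\Imag\bigl(a_v/(\sigma(v)-\sigma(u))\bigr)$ is nonzero by (S3), and we choose $s_v$ so that this number has the sign of $\mu(uv)$.

{\bf Scales:}
For $d=0,\dots,D$, let
\[
K_d=(n+1)^{D-d},\qquad T_d=4^d\,(n+1)^{D+1}.
\]
If $v$ is the $j$-th vertex of $L_d$, where $1\leq j\leq n$, let
\[
E(v)=T_d+jK_d,\qquad h_v=\eps^{E(v)} .
\]
Thus the numbers $h_v$ decrease from level to level, while the steps $K_d$ between the exponents inside a level are much larger in the earlier levels. For a non-root vertex $v$, let $\lambda_v=1$ if its second arc is ascending, and $\lambda_v=\eps^{T_{d(v)}}$ otherwise.

{\bf Positions:}
A root $r$ is placed at $z(r)=\sigma(r)+h_ra_r$. Any other vertex $v$, with second arc $e$, is placed at
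\begin{equation}\label{eq:position}
z(v)=\sigma(v)+\bigl(s_vh_v+\mathrm i\,\mu(e)\,\lambda_v\,h_{q(v)}\bigr)\bigl(\sigma(v)-\sigma(q(v))\bigr).
\end{equation}
In other words, in the frame of the channel of $e$, vertex $v$ has the coordinates
\begin{equation}\label{eq:own-frame}
\bigl(1+s_vh_v,\ \mu(e)\,\lambda_v\,h_{q(v)}\bigr).
\end{equation}
The point $z(v)$ depends on $q(v)$ only through $\sigma(q(v))$, $a_{q(v)}$, and $h_{q(v)}$, all of which have been fixed beforehand. This is why directed cycles do no harm.

\section{Overview}\label{se:overview}

We show that, for small $\eps$, arcs with the same channel and the same kind do not cross. The ordinate in~\eqref{eq:own-frame} takes care of the second arcs, and the abscissa takes care of the first arcs. The bound on the number of colors then comes from the fact that few sites are needed.

\begin{lemma}\label{lem:sites}
If no root has a parent, then there is an admissible assignment whose sites are corners of a regular $9$-gon.
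\end{lemma}

The choice of the exponents is summarized in the next lemma. Its last item says that the displacement that serves the second arc of a vertex is too small to affect its first arc, even when both arcs come from the same site.

\begin{lemma}\label{lem:scales}
The following statements hold.\\
(a) If $u\prec w$, then $h_w\ll h_u\ll1$.\\
(b) If $d(u)<d(w)$, then $h_w\ll h_u^2$.\\
(c) If $v$ is not a root, then $h_v\ll\lambda_v$.\\
(d) If $v$ is not a root, then $\lambda_v\,h_{q(v)}\ll h_{p(v)}\,h_v$.
\end{lemma}

Equation~\eqref{eq:position} and Lemma~\ref{lem:scales}(d) imply the following.

\begin{property}\label{prop:leading}
Every vertex $v$ satisfies $z(v)=\sigma(v)+h_va_v+o(h_v)$.
\end{property}

{\bf Critical pairs:}
Two arcs $uv$ and $u'v'$ with non-root heads form a \emph{critical pair} if they have the same channel and the same kind, they have no common vertex, and $u\prec u'$. For a critical pair we denote by $(x_w,y_w)$ the coordinates of $z(w)$ in the frame of the common channel, where the signs of all ordinates are reversed if $\mu(uv)<0$. We put $\mu=|\mu(uv)|$. By Property~\ref{prop:leading},
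\begin{equation}\label{eq:ends}
\begin{aligned}
x_u&=o(1), & y_u&=\mu h_u+o(h_u), & x_v&=1+O(h_v),\\
x_{u'}&=o(1), & y_{u'}&=O(h_{u'}), & x_{v'}&=1+O(h_{v'}).
\end{aligned}
\end{equation}
The line through $z(u)$ and $z(v)$ is the graph of the function
\[
\ell(x)=y_v+m\,(x_v-x),\qquad\text{where } m=\frac{y_u-y_v}{x_v-x_u}.
\]
We say that the pair is \emph{separated} if, for all sufficiently small $\eps$, both $z(u')$ and $z(v')$ lie strictly below this line. In that case the two segments are disjoint. The tail $u'$ is dealt with once and for all.

\begin{lemma}\label{lem:tail}
If a critical pair satisfies $y_v=O(h_u)$, then $m=O(h_u)$, and $y_{u'}<\ell(x_{u'})$ for all sufficiently small $\eps$.
\end{lemma}

The argument for the head $v'$ depends on the kind. The heads of transversal arcs are spread across the channel in the same order as their tails. The heads of aligned arcs are spread along the channel, and the earlier arc passes over the head of the later one. Second arcs reproduce at their heads the ordinates of their tails, scaled by $\lambda_v$.

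\begin{lemma}\label{lem:transversal}
Every critical pair of transversal arcs is separated.
\end{lemma}

\begin{lemma}\label{lem:aligned}
Every critical pair of aligned arcs is separated.
\end{lemma}

\begin{lemma}\label{lem:second}
Every critical pair of descending, of horizontal, or of ascending arcs is separated.
\end{lemma}

Since there are finitely many critical pairs, these three lemmata yield the following.

\begin{proposition}\label{pr:channel}
For every admissible assignment and all sufficiently small $\eps$, any two arcs with non-root heads, the same channel, the same kind, and no common vertex are drawn as disjoint segments.
\end{proposition}

We can now prove the main result.

\begin{theorem}\label{th:main}
The union of a forest and a pseudoforest has a straight-line drawing whose edges can be partitioned into $90$ plane star forests. In particular, every graph of arboricity two has geometric thickness at most $90$.
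\end{theorem}

\begin{proof}
By Lemma~\ref{lem:orientation}, it suffices to consider a graph with a binary orientation in which no root has a parent. Then every arc has a kind. Apply the construction to the assignment of Lemma~\ref{lem:sites}, and let $P_0,\dots,P_8$ be the corners of the $9$-gon in cyclic order. The color of an arc with channel $(P_j,P_k)$ consists of the residue of $j+k$ modulo $9$, of a bit telling whether $j<k$, and of the kind of the arc. There are $9\cdot2\cdot5=90$ colors.

Distinct chords $P_jP_k$ with the same residue of $j+k$ are parallel, and hence disjoint. So two arcs of the same color either have the same channel or converge to disjoint chords as $\eps\to0$. In the latter case they are disjoint for small $\eps$. In the former case Proposition~\ref{pr:channel} applies. By Property~\ref{prop:perturb}, there is a straight-line drawing in which all color classes are plane.

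In a color class no vertex is both a head and a tail, since the channels of that color use disjoint pairs of sites. No vertex is the head of two arcs of the same kind. Hence every color class is a star forest.
\end{proof}

A \emph{Laman graph} is a graph with $n$ vertices and $2n-3$ edges in which any $k\geq2$ vertices span at most $2k-3$ edges. By the theorem of Nash-Williams~\cite{nw}, a graph in which any $k\geq1$ vertices span at most $2k-2$ edges is the union of two forests. This gives the first part of the next statement. The second part is obtained by restricting the color classes to each tree.

\begin{corollary}
Every Laman graph has geometric thickness at most $90$. Any two trees on the same vertex set can be drawn with straight lines, with every vertex at the same point in both drawings, so that each tree splits into at most $90$ plane forests.
\end{corollary}

\section{Detailed Proofs}\label{se:proofs}

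\rephrase{Lemma}{\ref{lem:sites}}{
If no root has a parent, then there is an admissible assignment whose sites are corners of a regular $9$-gon.
}

\begin{proof}
Define an auxiliary graph $H$ on the vertices of $G$. For every arc $uv$, join $v$ to $u$ and, if $u$ is not a root, also to $q(u)$. No loop is created, since $q(u)=v$ would mean that both $uv$ and $vu$ are arcs. Every vertex $v$ gives rise to at most four edges, all incident to $v$. Hence a subgraph of $H$ with $k$ vertices has at most $4k$ edges, and so it has a vertex of degree at most $8$. It follows that $H$ has a proper coloring $\sigma$ with the nine corners as colors.

For a non-root vertex $v$, the corners $\sigma(v)$ and $\sigma(q(v))$ are distinct, and we let $A(v)$ be the line through them. For a root $r$, let $A(r)$ be a line through $\sigma(r)$ that contains no other corner. Then (S1) holds. No three corners are collinear. So the only corners on $A(u)$ are $\sigma(u)$ and, if $u$ is not a root, $\sigma(q(u))$. The definition of $H$ now gives (S2). Since $\sigma(p(v))\neq\sigma(v)$, (S3) holds as well.
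\end{proof}

\rephrase{Lemma}{\ref{lem:scales}}{
The following statements hold.
(a) If $u\prec w$, then $h_w\ll h_u\ll1$.
(b) If $d(u)<d(w)$, then $h_w\ll h_u^2$.
(c) If $v$ is not a root, then $h_v\ll\lambda_v$.
(d) If $v$ is not a root, then $\lambda_v\,h_{q(v)}\ll h_{p(v)}\,h_v$.
}

\begin{proof}
It suffices to compare exponents. For $u\in L_d$ we have
\begin{equation}\label{eq:range}
0<E(u)-T_d\leq nK_d<T_d .
\end{equation}
The first inequality gives (c), both when $\lambda_v=\eps^{T_{d(v)}}$ and when $\lambda_v=1$. If $d(w)>d$, then $E(w)>4T_d>2E(u)$, which is (b).

Next we claim that
\begin{equation}\label{eq:gap}
u\prec w\quad\text{implies}\quad E(w)-E(u)\geq K_{d(u)} .
\end{equation}
If $u$ and $w$ are in the same level, this holds by definition. Otherwise, we have $E(w)-E(u)>E(u)>K_{d(u)}$. This proves~\eqref{eq:gap}, and (a) follows.

For (d), let $d=d(v)$. If the second arc of $v$ is ascending, then by (b) and (a)
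\[
\lambda_vh_{q(v)}=h_{q(v)}\ll h_v^2\ll h_{p(v)}h_v .
\]
Otherwise, $\lambda_vh_{q(v)}/(h_{p(v)}h_v)$ is the power of $\eps$ with exponent
\[
\bigl(E(q(v))-E(p(v))\bigr)-\bigl(E(v)-T_d\bigr).
\]
We have $p(v)\prec q(v)$ and $d(p(v))=d-1$. By~\eqref{eq:gap} and~\eqref{eq:range}, this exponent is at least $K_{d-1}-nK_d=K_d>0$.
\end{proof}

\rephrase{Lemma}{\ref{lem:tail}}{
If a critical pair satisfies $y_v=O(h_u)$, then $m=O(h_u)$, and $y_{u'}<\ell(x_{u'})$ for all sufficiently small $\eps$.
}

\begin{proof}
By~\eqref{eq:ends}, $x_v-x_u$ tends to $1$ and $y_u=O(h_u)$. Hence $m=O(h_u)$. Since $x_u-x_{u'}=o(1)$, we get
\[
\ell(x_{u'})=y_u+m\,(x_u-x_{u'})=\mu h_u+o(h_u).
\]
On the other hand, $y_{u'}=O(h_{u'})=o(h_u)$, because $u\prec u'$. Since $\mu>0$, the statement follows.
\end{proof}

\rephrase{Lemma}{\ref{lem:transversal}}{
Every critical pair of transversal arcs is separated.
}

\begin{proof}
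Here $u=p(v)$ and $u'=p(v')$. By Property~\ref{prop:bfs}, $u\prec v\prec v'$, and so $h_{v'}\ll h_v\ll h_u$. By Property~\ref{prop:leading} and by the choice of $s_v$, there is a constant $c>0$ such that $y_v=c\,h_v+o(h_v)$. In particular $y_v=O(h_u)$, and Lemma~\ref{lem:tail} takes care of $u'$.

By~\eqref{eq:ends}, $x_v-x_{v'}=O(h_v)$. Since $m=O(h_u)=o(1)$, we get
\[
\ell(x_{v'})=y_v+m\,(x_v-x_{v'})=c\,h_v+o(h_v).
\]
By Property~\ref{prop:leading}, $y_{v'}=O(h_{v'})=o(h_v)$. Hence $y_{v'}<\ell(x_{v'})$ for small $\eps$.
\end{proof}

\rephrase{Lemma}{\ref{lem:aligned}}{
Every critical pair of aligned arcs is separated.
}

\begin{proof}
Again $u=p(v)$, $u'=p(v')$, and $v\prec v'$. The second arcs of $v$ and of $v'$ have the same channel as their first arcs, and $s_v=s_{v'}=1$. So~\eqref{eq:own-frame} and Lemma~\ref{lem:scales}(d) give
\[
x_v=1+h_v,\qquad x_{v'}=1+h_{v'},\qquad y_v=o(h_uh_v),\qquad y_{v'}=o(h_{u'}h_{v'}).
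\]
In particular $y_v=o(h_u)$, and Lemma~\ref{lem:tail} takes care of $u'$.

Moreover, $m=\mu h_u+o(h_u)$ and $x_v-x_{v'}=h_v+o(h_v)$. Therefore
\[
\ell(x_{v'})=y_v+m\,(x_v-x_{v'})=\mu\,h_uh_v+o(h_uh_v).
\]
Since $y_{v'}=o(h_uh_v)$, we have $y_{v'}<\ell(x_{v'})$ for small $\eps$.
\end{proof}

\rephrase{Lemma}{\ref{lem:second}}{
Every critical pair of descending, of horizontal, or of ascending arcs is separated.
}

\begin{proof}
Here $u=q(v)$ and $u'=q(v')$. We first check that $\lambda_{v'}\leq\lambda_v$. For ascending arcs both numbers are $1$. For the other two kinds we have $d(v)-d(u)=d(v')-d(u')$. So $u\prec u'$ implies $d(v)\leq d(v')$, and hence $\lambda_{v'}\leq\lambda_v$.

By~\eqref{eq:own-frame},
\[
y_v=\mu\,\lambda_vh_u,\qquad y_{v'}=O(\lambda_{v'}h_{u'})=o(\lambda_vh_u).
\]
As $\lambda_v\leq1$, we have $y_v=O(h_u)$, and Lemma~\ref{lem:tail} takes care of $u'$.

By~\eqref{eq:own-frame} and Lemma~\ref{lem:scales}(c), $|x_v-x_{v'}|\leq h_v+h_{v'}=o(\lambda_v)$. Since $m=O(h_u)$, we get
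\[
\ell(x_{v'})=y_v+m\,(x_v-x_{v'})=\mu\,\lambda_vh_u+o(\lambda_vh_u).
\]
Hence $y_{v'}<\ell(x_{v'})$ for small $\eps$.
\end{proof}

\section{An Extension to Graphs of Maximum Average Degree at Most $4$}\label{se:mad}

A graph has \emph{maximum average degree} at most $4$ if each of its subgraphs has at most twice as many edges as vertices. By a theorem of Hakimi~\cite{hakimi}, such a graph has an orientation in which every vertex has at most two parents. We add two new vertices and use arcs from them to supply the missing parents, which gives a binary orientation.

The difference from Theorem~\ref{th:main} is that a root may now have two parents. We call such a root \emph{cyclic}. The arcs entering cyclic roots have no kind, so Proposition~\ref{pr:channel} says nothing about them. We handle them by placing each cyclic root on a line through the sites of both of its parents. We shall use two facts. A source component contains the parents of all of its vertices. Further, it lies in the block of its root, since it cannot be reached from any other root.

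{\bf Outer sites:}
For each of the $36$ pairs $\{P,Q\}$ of corners of the $9$-gon, choose a point $Z_{PQ}$ on the line $PQ$ and outside the segment $PQ$. For each of the $9$ corners $P$, choose a further point $Z_{PP}$. We call these $45$ points \emph{outer sites}. By choosing them one at a time and avoiding finitely many lines, we ensure that the $54$ sites are distinct and that their only collinear triples are the triples $\{P,Q,Z_{PQ}\}$ with $P\neq Q$.

\begin{lemma}\label{lem:outer}
There is an admissible assignment with the following properties. The site of every vertex that is not a cyclic root is a corner. If the parents of a cyclic root $r$ have sites $P$ and $Q$, possibly equal, then $\sigma(r)=Z_{PQ}$ and $A(r)$ passes through $P$ and $Q$.
\end{lemma}

\begin{proof}
Define a graph $H$ on the vertices that are not cyclic roots. Consider each arc $uv$ whose head is not a root. If $u$ is a cyclic root, join $v$ to both parents of $u$; these are not roots. If $u$ is any other vertex, join $v$ to $u$, and also to $q(u)$ provided that $u$ is not a root and $q(u)$ is not a cyclic root. As in Lemma~\ref{lem:sites}, there are no loops and each vertex gives rise to at most four edges. So $H$ has a proper coloring $\sigma$ with the nine corners.

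Define the sites and the axes of the cyclic roots as in the statement. Give each root without parents an axis containing no site other than its own. Every non-root vertex $v$ has $\sigma(v)\neq\sigma(q(v))$, and we define $A(v)$ by (S1).

To check (S2), let $uv$ be an arc whose head is not a root. If $u$ is a cyclic root, the only corners on $A(u)$ are the sites of the parents of $u$, and $\sigma(v)$ differs from them. Suppose next that $u$ is not a root and that $q(u)$ is a cyclic root. By the previous case, $\sigma(u)\notin A(q(u))$. Hence the line through $\sigma(q(u))$ and $\sigma(u)$ contains no third site, and it suffices that $\sigma(v)\neq\sigma(u)$. In the remaining cases (S2) follows as in Lemma~\ref{lem:sites}.

If (S3) failed at $v$, then $\sigma(p(v))$, $\sigma(q(v))$, and $\sigma(v)$ would be three distinct collinear sites, that is, a triple $\{P,Q,Z_{PQ}\}$. Since $\sigma(v)$ is a corner, $Z_{PQ}$ would be the site of a parent $u$ of $v$. Then $\sigma(v)\in A(u)$, contrary to (S2).
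\end{proof}

We apply the construction of Sect.~\ref{se:construction} to this assignment. For all the cyclic roots $r$ with site $Z_{PQ}$ we use the same direction $a_r$, namely the unit vector along $A(r)$ that points away from $P$ and $Q$.

\begin{lemma}\label{lem:cyclic}
Let $ur$ and $u'r'$ be arcs with the same channel that enter distinct cyclic roots. For all sufficiently small $\eps$ they are drawn as disjoint segments.
\end{lemma}

\begin{proof}
Let $(P,Z)$ be the channel, use its frame, and assume that $r\prec r'$. For a constant $c>0$, the heads are at $(1+c\,h_r,\,0)$ and $(1+c\,h_{r'},\,0)$. Hence $x_{r'}<x_r$.

Let $w$ be the last vertex of the block of $r$. Vertex $u$ is not a root, and both $u$ and $q(u)$ belong to the source component of $r$. Hence $h_u\geq h_w$ and $h_{q(u)}\geq h_w$, and also $\lambda_u\geq h_u\geq h_w$. We distinguish two cases. If $A(u)$ is not the line $PZ$, then by Property~\ref{prop:leading} the ratio $y_u/h_u$ tends to a nonzero constant. If $A(u)$ is the line $PZ$, then by~\eqref{eq:position} the ratio $y_u/(\lambda_uh_{q(u)})$ is a nonzero constant. In both cases $y_u$ has a fixed sign for small $\eps$, which we may assume to be positive, and $h_w^2=O(y_u)$.

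Vertex $u'$ lies in the block of $r'$, and hence in a later level than $w$. By Property~\ref{prop:leading} and Lemma~\ref{lem:scales}(b), $y_{u'}=O(h_{u'})=o(h_w^2)=o(y_u)$.

The line through $z(u)$ and $z(r)$ has ordinate $y_u\,(x_r-x)/(x_r-x_u)$ at abscissa $x$. At $x=x_{u'}$ this equals $y_u+o(y_u)$, which exceeds $y_{u'}$ for small $\eps$. At $x=x_{r'}$ it is positive, while $y_{r'}=0$. So the segment of $u'r'$ lies strictly below the line.
\end{proof}

We color the arcs between corners with $90$ colors, as in Theorem~\ref{th:main}. An arc whose tail is a cyclic root has a head that is not a root, and we color it by its channel and its kind. This takes at most $45\cdot9\cdot5$ new colors. An arc entering a cyclic root is colored by its channel, which takes at most $45\cdot2$ further colors. Proposition~\ref{pr:channel}, Lemma~\ref{lem:cyclic}, and Property~\ref{prop:perturb} now give the following theorem.

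\begin{theorem}\label{th:mad}
Every graph of maximum average degree at most $4$ has geometric thickness at most $2205$.
\end{theorem}

\section{Conclusions}\label{se:conclusions}

We have proved that the union of two forests has bounded geometric thickness, which replaces the logarithmic bound of~\cite{duncan} by a constant. Together with Eppstein's construction~\cite{eppstein}, this shows that the graphs of arboricity at most $k$ have bounded geometric thickness if and only if $k\leq2$. The proof uses one set of edges to confine the vertices to thin regions and draws the other set by levels, in a way that resembles~\cite{agkn}, with both sets determined by a breadth-first search.

The best constant is not determined. By the lower bound of~\cite{jrrs}, the maximum geometric thickness of a graph of arboricity two lies between $3$ and $90$. For two given trees, one layer each is not enough~\cite{agkn,gkv}, and we do not know whether two layers each always suffice. Finally, the exponents $E(v)$ can be exponentially large in $n$, so our drawings have extremely poor resolution. It would be interesting to know whether a constant number of layers can be achieved on a grid of polynomial size.

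\end{document}
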